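\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}

\newcommand{\C}{\mathbb C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}

\begin{document}

\begin{frontmatter}

\title{The elliptic Hall algebra as the universal deformation of the Virasoro-like algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fP$ be the Virasoro-like algebra, formed by the Hamiltonian vector fields on the two-dimensional torus. We prove that every formal associative deformation of $U(\fP)$ over a reduced base is an elliptic Hall algebra (quantum toroidal $\mathfrak{gl}_1$) twisted by a bicharacter, with five uniquely determined parameters. No grading, filtration, locality or coproduct is assumed. The second Hochschild cohomology of $U(\fP)$ has dimension seven, and the two extra directions are obstructed. For symplectic tori of higher dimension, all deformations come from Moyal brackets, central extensions and twists.
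\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{introduction}

Symmetry algebras are often deformed by quantization, and one would like to know all the forms they can take. On the circle nothing happens at the level of Lie algebras, since the Witt and Virasoro algebras are formally rigid \cite{fialowski}. An enveloping algebra, however, may also have associative deformations with nonlinear commutation relations. These are much harder to list.

On the two-dimensional torus, the Hamiltonian vector fields form the Virasoro-like algebra $\fP$. J.-J. Jiang and W.-Q. Lin \cite{jiang} classified its quasi-finite simple modules with a compatible action of functions, and proposed to regard $\fP$ as the rank two counterpart of the Virasoro algebra. This algebra is far from rigid. The Moyal bracket deforms it into the sine algebra, whose enveloping algebra deforms further into the elliptic Hall algebra of I. Burban and O. Schiffmann \cite{burban}; see \cite{morton}. The latter, also known as quantum toroidal $\mathfrak{gl}_1$, arises from sheaves on elliptic curves, deformed $W$-algebras, double affine Hecke algebras and Hilbert schemes \cite{burban,miki,schiffmann,vasserot}.

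In this paper we prove that there is nothing else. Every associative deformation of $U(\fP)$ over $\C[[\hbar]]$, or over any reduced complete local base, is a twist of an elliptic Hall algebra (Theorem \ref{main}). Thus the Poisson bracket of the torus alone determines that algebra. We also show that on higher-dimensional tori the only source of nonlinear relations is twisting (Theorem \ref{higher}).

Section \ref{about} recalls the elliptic Hall algebra and shows that it is a flat deformation of $U(\fP)$. Section \ref{basic} introduces the relevant cocycles and two basic lemmas. In Section \ref{isotropy}, the technical core, we bound the Hochschild cohomology by passing to isotropy subalgebras. Section \ref{obstructions} treats first-order deformations and their obstructions. The classification theorems are stated and proved in Section \ref{proof-of-main}.

We work over $\C$. Put $\Gamma=\mathbb Z^2$, $X=(\C^*)^2$, $\fA=\cO(X)=\C[z_1^{\pm1},z_2^{\pm1}]$ and $\partial_a=z_a\,\partial/\partial z_a$. The Poisson bracket is
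$$\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g,\qquad \{\bz^\br,\bz^\bs\}=\det(\br,\bs)\bz^{\br+\bs},$$
so that $df\wedge dg=\{f,g\}\omega$ with $\omega=d\log z_1\wedge d\log z_2$. Let $\int f$ be the constant term of $f$. We identify $\fP$ with $\ker\int$, so $\fA=\C\oplus\fP$ as Lie algebras, and we write $U=U(\fP)$.

A \emph{base} is a complete Noetherian local $\C$-algebra $R$ with residue field $\C$. Its maximal ideal is denoted by $\fm$. A \emph{deformation} of $U$ over $R$ is an associative $R$-bilinear product on $\varprojlim U\otimes R/\fm^n$ which reduces to that of $U$. An \emph{equivalence} is an isomorphism which reduces to the identity. If a deformation respects the $\Gamma$-grading, its \emph{twist} by $t\in\fm$ has the product $a*b=e^{t\det(\br,\bs)}ab$, for $a,b$ of degrees $\br,\bs$.

The closest earlier results concern the affine plane. P. Etingof, D. Kalinov and E. Rains \cite{etingof} showed, partly by computer, that the deformed double current algebra is the unique filtered deformation of the enveloping algebra of polynomial Hamiltonians on $\C^2$. K. Costello \cite{costello} studied the deformations of $U(\mathfrak{gl}_{N+R|R}\otimes\operatorname{Diff}(\C))$ uniformly in $R$. On the torus there is no filtration by polynomial degree to bound the possible corrections, so all symmetric powers of $\fP$ must be treated. The cocycles below with values in $\C$ and $\fP$ are classical \cite{vey,khesin,janssens}. We borrow the passage to isotropy subalgebras from \cite{jiang} and from Gelfand--Fuks theory \cite{fuks}, and the study of a scalar cocycle as a differential operator from B. Janssens and C. Vizman \cite{janssens}. The classification of cuspidal modules, asked for in \cite{jiang}, is not treated here.

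\section{About the elliptic Hall algebra}
\label{about}

Let $q_1q_2q_3=1$ and $\alpha_n=\frac1n\prod_i(1-q_i^n)$. Put
$$\sigma=\alpha_1,\qquad \tau=\alpha_2/\alpha_1-4.$$
If $p_1,p_2$ are the elementary symmetric functions of the $q_i$, then $\sigma=p_2-p_1$ and $2\tau=p_1+p_2-6$. Hence $\alpha_n/\alpha_1$ is a polynomial in $\sigma,\tau$ with constant term $n^2$. Put
$$\mathcal R_0=\C[[\sigma,\tau,c_1,c_2]],\qquad c(\br)=c_1r_1+c_2r_2,\qquad \kappa_\br=e^{\sigma c(\br)/2}.$$
For $\br\ne\mathbf 0$, let $d(\br)=\gcd(r_1,r_2)$, and let $\epsilon_\br$ be the sign of the first nonzero coordinate. Let $E$ be the $\mathcal R_0$-algebra with generators $u_\br$, $\br\in\Gamma\setminus\{\mathbf 0\}$, and the following relations \cite[Section 1.1]{vasserot}. If $\br,\bs$ are collinear, then
\begin{equation}
\label{E1}
[u_\bs,u_\br]=\delta_{\br+\bs,\mathbf 0}\,(\kappa_\br-\kappa_{-\br})/\alpha_{d(\br)}.
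\end{equation}
If they are not, $d(\br)=1$, and the triangle with vertices $\mathbf 0,\br,\br+\bs$ has no interior lattice point, then
\begin{equation}
\label{E2}
[u_\bs,u_\br]=\operatorname{sgn}\det(\br,\bs)\;\kappa_{\mathbf a}\,\theta_{\br+\bs}/\alpha_1.
\end{equation}
Here $\mathbf a=\frac\epsilon2\bigl(\epsilon_\br\br+\epsilon_\bs\bs-\epsilon_{\br+\bs}(\br+\bs)\bigr)$, with $\epsilon=\epsilon_\br$ if $\det(\br,\bs)>0$ and $\epsilon=\epsilon_\bs$ otherwise, and
$$\sum_{n\ge0}\theta_{n\bv}x^n=\exp\Bigl(\sum_{n\ge1}\alpha_nu_{n\bv}x^n\Bigr)\qquad(d(\bv)=1).$$
All coefficients of these relations lie in $\mathcal R_0$.

Call a monomial in the $u_\br$ \emph{ordered} if its indices are arranged by polar angle in $(-\pi/2,3\pi/2]$, and by length on each ray. We use one fact from \cite[Sections 4--6]{burban}: over a field in which $q_1,q_2$ are algebraically independent, and for any character $\kappa$ of $\Gamma$, the ordered monomials form a basis of the algebra defined by (\ref{E1}) and (\ref{E2}). See also \cite[Section 5.1]{schiffmann} and \cite[Section 1.1]{vasserot}.

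\begin{lemma}
\label{flat}
The ordered monomials form an $\mathcal R_0$-basis of $E$. The assignment $L_\br:=-d(\br)u_\br\mapsto\bz^\br$ induces an isomorphism $E/\fm E\cong U$.
\end{lemma}

\begin{proof}
Linear independence follows from the fact just quoted. For spanning we adapt the straightening of \cite[Section 5]{burban}, dividing only by units. For non-collinear $\br,\bs$, call $u_{\bw_1}\cdots u_{\bw_k}$ \emph{good for} $(\br,\bs)$ if $\sum\bw_i=\br+\bs$, all $\bw_i$ lie in the closed cone spanned by $\br,\bs$, and at least one lies in its interior. Then the $\bw_i$ lie in $[0,1]\br+[0,1]\bs$, none equals $\br$, and $\sum|\bw_i|<|\br|+|\bs|$. By induction on the total Euclidean length of a monomial, it suffices to show that $[u_\br,u_\bs]$ is a combination of good monomials.

We use induction on $n=|\det(\br,\bs)|$. Choose coordinates with $\br=(d,0)$, $\bs=(b,m)$ and $d,m>0$, and call the second coordinate the height. If $m=1$, or if $d=1$ and $b\equiv0,-1\pmod m$, then (\ref{E2}) applies. Otherwise there is $\bv=(j,1)$ such that $a=jm-b$ satisfies $d<a<n$, except when $d=m=2$ and $b$ is even. In this exceptional case take $a=2$, and treat it after the pairs with $n=4$ and $d=1$.

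Put $\bv'=\br-\bv$. By (\ref{E2}), $u_\br$ is a multiple of $[u_\bv,u_{\bv'}]$ plus a polynomial in the $u_{(i,0)}$ with $0<i<d$. The induction hypothesis covers this polynomial, so it remains to consider two double commutators.

First consider $[u_\bv,[u_{\bv'},u_\bs]]$. We have $\det(\bv',\bs)=n-a<n$. An index $\bw$ of a good monomial for $(\bv',\bs)$ has height greater than $-1$, so it lies in the cone of $\br,\bs$. Also $|\det(\bv,\bw)|\le\max(a,d)<n$. As $\bv$ is interior to that cone, commuting with $u_\bv$ produces good monomials for $(\br,\bs)$.

Now consider $[u_{\bv'},[u_\bv,u_\bs]]$. We have $\det(\bv,\bs)=a<n$. An index $\bw$ of a good monomial for $(\bv,\bs)$ satisfies $0<\det(\bv',\bw)\le n+d-a$. Since $d(\bv')=1$, the hypothesis applies to $[u_{\bv'},u_\bw]$ in all cases. The new indices have nonnegative height, so they lie in the cone of $\br,\bw$. If one of the remaining old indices is not parallel to $\bs$, it is interior to the cone of $\br,\bs$. If there is no such index, then $\bw=\bv+\beta\bs$ with $\beta>0$. Then some new index has positive height, and it is interior. This proves spanning.

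In (\ref{E2}), the numbers $d(\bs)$ and $d(\br+\bs)$ are coprime divisors of $|\det(\br,\bs)|$, which equals $d(\bs)+d(\br+\bs)-1$ by Pick's formula. So $|\det(\br,\bs)|=d(\bs)d(\br+\bs)$. It follows that the relations hold in $U$ modulo $\fm$. The resulting map sends a basis to a basis.
\end{proof}

Thus the completion $\mathcal E_0$ of $E$ is a graded deformation of $U$. Let $\mathcal E$ be its twist by a new variable $t$, a deformation over
$$\mathcal R=\C[[\sigma,\tau,c_1,c_2,t]].$$
We record some relations of $\mathcal E_0$ modulo $\fm^2$:
\begin{equation}
\label{first-order}
\begin{gathered}
{}[L_\br,L_\bs]=\delta_{\br+\bs,\mathbf 0}\,c(\bs)\quad(\br,\bs\text{ collinear}),\\
[L_{(0,k)},L_{(\pm1,j)}]=\mp kL_{(\pm1,j+k)},\qquad [L_{(1,1)},L_{(-1,0)}]=L_{(0,1)},\\
[L_{(1,2)},L_{(-1,0)}]=\bigl(2+\tfrac\tau2\bigr)L_{(0,2)}-\tfrac\sigma2L_{(0,1)}^2.
\end{gathered}
\end{equation}

\section{Definitions and basic results}
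\label{basic}

Restriction to $\fP$ followed by antisymmetrization identifies the Hochschild cohomology $HH^q(U)$ with $H^q(\fP,U)$ \cite[Chapter XIII]{cartan}. The adjoint module $U$ is $\bigoplus_kS^k\fP$, by symmetrization. A deformation over $\C[\hbar]/(\hbar^2)$ has the class of the cocycle $\psi$ defined by $[\tilde f,\tilde g]=\widetilde{\{f,g\}}+\hbar\psi(f,g)$, for any linear lift $f\mapsto\tilde f$.

For $\lambda\in\C^2$ put $\lambda(\br)=\lambda_1r_1+\lambda_2r_2$ and $\partial_\lambda=\lambda_1\partial_1+\lambda_2\partial_2$. We have the following cocycles:
\begin{align*}
C_\lambda(\bz^\br,\bz^\bs)&=\delta_{\br+\bs,\mathbf 0}\,\lambda(\bs)&&\in\C,\\
B_\lambda(\bz^\br,\bz^\bs)&=(1-\delta_{\br+\bs,\mathbf 0})\,\lambda(\bs-\br)\,\bz^{\br+\bs}&&\in\fP,\\
M(\bz^\br,\bz^\bs)&=\det(\br,\bs)^3\,\bz^{\br+\bs}&&\in\fP,\\
T(\bz^\br,\bz^\bs)&=2\det(\br,\bs)\,\bz^\br\cdot\bz^\bs&&\in S^2\fP.
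\end{align*}
Here $2C_\lambda$ and $B_\lambda$ are the components of the $\fA$-valued cocycle $f\partial_\lambda g-g\partial_\lambda f$, while $M$ comes from the Moyal bracket and $T$ from the twist. We write $C_a,B_a$ when $\lambda$ is the $a$th basis vector.

One more class comes from the diagonal of $X^2$. Let $z,w$ be the coordinates on the two factors, and $V_a=\{z_a\ne w_a\}$. Define a $\fP$-module $\mathcal D$ by the exact sequence
\begin{equation}
\label{cech}
0\to\fA\otimes\fA\to\cO(V_1)\oplus\cO(V_2)\to\cO(V_1\cap V_2)\to\mathcal D\to0.
\end{equation}
Let $\delta\in\mathcal D$ be the class of $z_1z_2/\bigl((z_1-w_1)(z_2-w_2)\bigr)$. It is killed by $f(z)-f(w)$ and by $\partial_a^z+\partial_a^w$. The map $P\mapsto P^z\delta$ identifies the differential operators on $X$ with $\mathcal D$. An operator $Q$ in the variable $w$ then acts by $P\mapsto PQ^*$, where $Q^*$ is the formal adjoint with respect to $\int$. In particular $f\in\fP$ acts by the commutator with $\{f,\cdot\}$, and $\delta$ is invariant. It is also fixed by $z\leftrightarrow w$ and by $(z,w)\mapsto(z^{-1},w^{-1})$.

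The sequence (\ref{cech}) gives connecting maps
$$\operatorname{tr}:H^q(\fP,\mathcal D)\to H^{q+2}(\fP,\fA\otimes\fA).$$
Their images lie in the summand with coefficients in $\fP\otimes\fP$. Indeed, these classes die in $\cO(V_1)$, and both $1\otimes\int$ and $\int\otimes1$ extend to module maps $\cO(V_1)\to\fA$, by expansion in powers of $w_1/z_1$ and of $z_1/w_1$ respectively. So we obtain a class
$$D:=\operatorname{tr}(\delta)\in H^2(\fP,S^2\fP).$$
Like the cocycles above, it has a representative of degree $\mathbf 0$ for the $\Gamma$-grading.

\begin{lemma}
\label{presentation}
The Lie algebra $\fP$ is finitely presented. Hence $HH^q(U)=\bigoplus_kH^q(\fP,S^k\fP)$ for $q\le2$.
\end{lemma}

\begin{proof}
Put $K=1000$ and $\rho=(17K)^2$. Let $\mathfrak L$ have generators $x_\br$, $|\br|\le\rho$, with $x_{\mathbf 0}=0$, and the relations
$$R(\bu,\bs):\quad[x_\bu,x_\bs]=\det(\bu,\bs)x_{\bu+\bs}$$
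for $|\bu|,|\bs|,|\bu+\bs|\le\rho$. We treat the remaining $\bt\in\Gamma$ in order of length, choosing a preimage $x_\bt\in\mathfrak L$ of $\bz^\bt$ so that $R(\bu,\bs)$ holds whenever $|\bu|\le K$ and $\bs,\bs+\bu$ have been treated. The $x_\bu$ with $|\bu|\le K$ generate $\mathfrak L$, so this will give $\mathfrak L=\fP$. It is enough to verify a relation up to its scalar, which is then determined in $\fP$.

Let $\bt$ be the next point. Put $\nu(\be)=\be\cdot\bt/|\bt|$ and
$$\Omega=\{\be\in\Gamma\mid|\be|\le16K,\ \nu(\be)\ge K/2\}.$$
If $\bt-\be$ has been treated, then $\nu(\be)\ge0$. Conversely, it has been treated if $\nu(\be)\ge1$ and $|\be|\le17K$.

First, $R(\bu,\bs)$ holds if $|\bu|\le16K$, $\bs\in\bt-\Omega$, and $\bs+\bu$ is a treated point within $16K$ of $\bt$. Indeed, write $\bu=\bu'+\bu''$ with $|\bu'-\bu/2|\le2$ and $\det(\bu',\bu'')\ne0$. Then $R(\bu,\bs)$ follows from the four relations along the sides of the resulting parallelogram. After at most five halvings all sides have length at most $K$. The new vertices lie within $10$ of the points $\bs+j\bu/32$, $0<j<32$. They have been treated, because $K/64-10\ge1$.

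Fix $\be_0\in\Omega$ with $|\be_0|\le K$ and $\det(\be_0,\bt)\ne0$. Put $\phi(\be)=[x_\be,x_{\bt-\be}]-\det(\be,\bt)x_\bt$, and define $x_\bt$ by $\phi(\be_0)=0$. For $\be,\be',\be+\be'\in\Omega$, the Jacobi identity for $x_\be,x_{\be'},x_{\bt-\be-\be'}$ gives
\begin{equation}
\label{jacobi}
\det(\be,\be')\phi(\be+\be')=\det(\be',\bt-\be)\phi(\be)-\det(\be,\bt-\be')\phi(\be').
\end{equation}
With $\be'=2\be$ this yields $\phi(2\be)=2\phi(\be)$ when $|\be|\le4K$ and $\det(\be,\bt)\ne0$. Call $\be$ generic if neither $\be$ nor $\be+\be_0$ is parallel to $\bt$. For generic $\be\in\Omega$ with $|\be|\le3K$, comparing (\ref{jacobi}) for $(\be,\be_0)$ and $(2\be,2\be_0)$ gives $\phi(\be)=0$. For any $\be\in\Omega$ with $|\be|\le2K$, choose $\be'\in\Omega$ with $|\be'|\le K$ such that $\be'$ and $\be+\be'$ are generic and $\det(\be',\bt-\be)\ne0$. This only excludes five lines. Then (\ref{jacobi}) gives $\phi(\be)=0$.

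Let $|\bu|\le K$. If $\bs=\bt-\bu$ has been treated, write $x_\bs$ as a multiple of $[x_\be,x_{\bs-\be}]$, with $\be\in\Omega$ and $|\be|\le K$. The Jacobi identity and $\phi(\be)=\phi(\be+\bu)=0$ give $R(\bu,\bs)$. If $\bt+\bu$ has been treated, then $R(\bu,\bt)$ follows from $R(\bu+\be_0,\bt-\be_0)$, $R(\bu,\bt-\be_0)$ and $R(\be_0,\bt+\bu-\be_0)$. This completes the induction.

The last assertion follows because a derivation is determined by its values on the generators, and an abelian extension by the values of the relations.
\end{proof}

Let $O$ be a Noetherian commutative $\C$-algebra. Extend the bracket and $\int$ to $O\otimes\fA$ by $O$-linearity. Given $O$-points $y_1,\dots,y_k$ of $X$ with ideals $\fn_i\subseteq O\otimes\fA$, put $\fn=\prod\fn_i$ and
$$\fB=\bigcap_i(O+\fn_i^2),\qquad \fB'=\ker{\textstyle\int}\cap\bigcap_i\fn_i^2.$$
The \emph{isotropy algebra} $\fB$ consists of the functions whose Hamiltonian fields vanish at all $y_i$. Clearly $\{\fB,\fB\}\subseteq\fB'$. For $O=\fA$ and the single tautological point, the degree zero part of $\fB/O$ is the ideal $\mathfrak I_2$ of \cite{jiang}.

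\begin{lemma}
\label{commutators}
The $O$-module $\fB'/\{\fB,\fB\}$ is finitely generated. If the $\fn_i$ are pairwise comaximal, then
$$\{\fn^N,\fn^N\}\supseteq\fn^{2N-1}\cap\ker{\textstyle\int}\quad(N\ge2),\qquad \{\fB,\fB\}=\{\fB,\fB'\}=\fB',$$
and $\int F$, $F(y_i)$, $\partial_aF(y_i)$ identify $(O\otimes\fA)/\fB'$ with $O^{3k+1}$.
\end{lemma}

\begin{proof}
The identity $\{z_af,g\}-\{f,z_ag\}=\{z_a,fg\}$ shows that $\{\fn^N,\fn^N\}$ contains $\partial_1\fn^{2N}+\partial_2\fn^{2N}$. The images of $\partial_1,\partial_2$ span $\ker\int$, and $(O\otimes\fA)/\fn^4$ is finite over $O$. This gives the first assertion.

Suppose the ideals are comaximal. For $h\in\fn^{2N-1}\cap\ker\int$, write $h\omega=d\beta$. By the formal Poincar\'e lemma at each point and the Chinese remainder theorem, we can subtract an exact form so that $\beta\in\fn^{2N}\Omega^1$. This proves the inclusion. Since $\fn^2/\fn^3\cong\mathfrak{sl}_2(O)^k$ is perfect, we get $\fB'=\{\fn^2,\fn^2\}$. Finally $u=\prod_i(1-z_1/z_1(y_i))^2\in\fn^2$ has $\int u=1$. So $\fn^2=\fB'\oplus Ou$, and the remaining assertions follow.
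\end{proof}

\section{Reduction to isotropy subalgebras}
\label{isotropy}

We regard $S^k\fP$ as a direct summand of the module of functions on $X^k$. Since $\fP$ acts transitively away from the diagonals, we begin with the scalar cocycles of the isotropy algebra $\fB_y\subseteq\fA$ of $k\ge1$ distinct complex points $y=(y_1,\dots,y_k)$.

This algebra has the characters $\varepsilon_0=\int$ and $\varepsilon_i(f)=f(y_i)$, and the cocycles $M_i(f,g)=M(f,g)(y_i)$. For a complex $1$-chain $\gamma$ in $X$ with boundary $\sum m_iy_i$, put
$$\pi_\gamma(f,g)=\frac12\int_\gamma(g\,df-f\,dg).$$
Since $\sum_{\rm cyc}\{f,g\}\,dh=0$ in dimension two, we have
\begin{equation}
\label{theta}
\sum_{\rm cyc}\bigl(h\,d\{f,g\}-\{f,g\}\,dh\bigr)=d\Theta,\qquad \Theta(f,g,h)=\sum_{\rm cyc}h\{f,g\}.
\end{equation}
For $f,g,h\in\fB_y$ the function $\Theta$ vanishes at all $y_i$. So $\pi_\gamma$ is a cocycle of $\fB_y$.

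\begin{lemma}
\label{scalar}
The space $H^2(\fB_y,\C)$ is spanned by the $\pi_\gamma$, the $M_i$, and the $\varepsilon_i\wedge\varepsilon_j$ with $0\le i<j\le k$.
\end{lemma}

\begin{proof}
Let $\psi$ be a cocycle, and let $\fn\subseteq\fA$ be the ideal of $y$. Take $O=\fA$, with the constant points $y_i$ and the tautological point. The corresponding isotropy algebra is
$$\fB=\Bigl\{\sum a_i\otimes f_i\in\fA\otimes\fB_y\Bigm|\sum a_i\,df_i=0\Bigr\}.$$
For such an element, differentiating $h\sum a_i\,df_i=0$ gives $\sum\{f_i,a_ih\}=0$ for all $h$. The cocycle identity
$$\psi(\{f,f'\},h)=\psi(f,\{f',h\})-\psi(f',\{f,h\})$$
therefore shows that the functional $g\otimes f\mapsto\psi(f,g)$ descends to
$$W=(\fn^2\otimes\fB_y)/\fn^2\{\fB,\fB\},$$
where $\fA$ acts on the first factor. By Lemma \ref{commutators}, $W$ is finitely generated, and the map
$$W\to\fA^{k+4},\qquad g\otimes f\mapsto g\,\bigl(f,\partial_1f,\partial_2f,\varepsilon_0(f),\dots,\varepsilon_k(f)\bigr)$$
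is injective away from $y$. By the Artin--Rees lemma it is injective on $\fn^NW$ for large $N$. So there are linear functionals $\nu,\mu_i$ on $\fA$ and $\ell$ on $\Omega^1$ with
\begin{equation}
\label{local}
\psi(f,g)=\nu(fg)+\ell(g\,df)+\sum_{i=0}^k\varepsilon_i(f)\mu_i(g),\qquad f\in\fB_y,\ g\in\fn^N,
\end{equation}
for some $N$. We enlarge $N$ several times below.

For $f,g\in\fn^N$, antisymmetry gives
$$(2\nu+\ell d)(fg)=-\varepsilon_0(f)\mu_0(g)-\mu_0(f)\varepsilon_0(g).$$
The radical of this form on $\fn^N$ is an ideal of $\fA$ of finite codimension. If $\mu_0$ were nonzero on $\fn^N$, the radical would lie in $\ker\int$, which contains no nonzero ideal. Hence we may assume that $\mu_0$ and $2\nu+\ell d$ vanish on $\fn^N$. Now (\ref{local}) reads
$$\psi(f,g)=\tfrac12\ell(g\,df-f\,dg)+\sum_{i\ge1}f(y_i)\mu_i(g).$$

By (\ref{theta}), $\ell d$ kills $\Theta(u,uz_1,uz_2)=u^3z_1z_2$ for $u\in\fn^N$. These elements span $\fn^{3N}$, so we may assume that $\ell d$ vanishes on $\fn^N$. The cocycle identity for $f\in\fB_y$ and $g,h\in\fn^N$ then gives $\mu_i(\{g,h\})=0$. By Lemma \ref{commutators}, $\mu_i$ is a multiple of $\varepsilon_0$ on $\fn^{2N}$. Subtracting multiples of $\varepsilon_i\wedge\varepsilon_0$, we remove all $\mu_i$.

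The functional $\ell d$ is a combination of values and derivatives at the $y_i$. Changing $\ell$ by a functional of finite jets at these points, we may assume that $\ell(dg)=\sum m_ig(y_i)$. Taking $g=1$ gives $\sum m_i=0$. So there is a chain $\gamma$ with $\ell=\int_\gamma$ on all closed forms. The difference of these functionals factors through $d$, and $\frac12d(g\,df-f\,dg)=-\{f,g\}\omega$. After subtracting $\pi_\gamma$ and a coboundary, $\psi$ therefore vanishes on $\fB_y\times\fn^N$.

In logarithmic coordinates, $\fB_y/\fn^N=(\C\oplus\mathfrak h)^k$, where $\mathfrak h=S^2\oplus\dots\oplus S^{N-1}$ and $S^a$ is the space of binary forms of degree $a$. As $\mathfrak h$ is perfect, the K\"unneth formula leaves the $\varepsilon_i\wedge\varepsilon_j$ and $k$ copies of $H^2(\mathfrak h,\C)$. A class in the latter has a representative invariant under $S^2=\mathfrak{sl}_2$. Such a skew form pairs only $S^a$ with $S^a$, for odd $a$. For $a\ge5$ this pairing vanishes, by the cocycle identity on $S^3\times S^{a-1}\times S^a$ and the equality $\{S^3,S^{a-1}\}=S^a$. For $a=3$ it is a multiple of $M_i$.
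\end{proof}

Now let the points vary. Put $Y=X^k$, and let $Y^\circ$ be the complement of the diagonals. A function $f\in\fA$ acts on $Y$ by a vector field $\xi_f$, and these fields span the tangent spaces of $Y^\circ$. Choose a finite affine cover $\{V\}$ of $Y^\circ$ which is stable under the symmetric group. Let $\mathbb H^q$ be the cohomology of $\fP$ with coefficients in the \v Cech complex of $\cO$. We regard $M_i$, $\varepsilon_i$ and $\eta^i_a(f)=\partial_af(y_i)$ as cochains with values in $\cO(Y)$.

\begin{lemma}
\label{configuration}
The space $\mathbb H^1$ is spanned by the $\eta^i_a$. Every symmetric class in $\mathbb H^2$ is a linear combination of the classes $C_a$, $M_i$, $\varepsilon_i\wedge\eta^i_a$ and $\eta^i_a\wedge\eta^j_b$, where $i,j\ge1$.
\end{lemma}

\begin{proof}
\emph{Step 1: restriction to the isotropy algebras.} A symmetric class in $\mathbb H^2$ gives cocycles $\psi_V$ with values in $\cO(V)$, which are cohomologous on overlaps. Extend them to $\fA$ by zero on constants, and extend all cochains linearly over functions.

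Let $\mathcal Z$ consist of the $\zeta\in\cO(Y)\otimes\Lambda^2\fA$ whose value at each $y\in Y^\circ$ lies in the kernel of the bracket $\Lambda^2\fB_y\to\fB_y$. It is stable under the diagonal action of $\fA$. Coboundaries vanish on $\mathcal Z$, so the $\psi_V$ define a single map $\psi:\mathcal Z\to\C(Y)$, which commutes with permutations.

Call a cochain $\chi$ \emph{horizontal} if $f\cdot\chi$ vanishes on $\mathcal Z$ for all $f$, that is, if $\xi_f(\chi(\zeta))=\chi(f\cdot\zeta)$. Cocycles are horizontal by Cartan's formula, and $\varepsilon_i\wedge\varepsilon_j$ is invariant. On a small polydisc in $Y^\circ$, let the endpoints of $\gamma$ move with $y$. Then $\pi_\gamma$ is horizontal too, since Stokes' formula gives
$$(f\cdot\pi_\gamma)(g,h)=\int_\gamma\{g,h\}\,\iota_{\{f,\cdot\}}\omega,$$
which depends only on $\{g,h\}$.

Fix $y\in Y^\circ$. By Lemma \ref{scalar} there is a combination
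$$\chi=\pi_\gamma+\sum_{0\le i<j}a_{ij}\,\varepsilon_i\wedge\varepsilon_j+\sum_ib_iM_i$$
with constant coefficients such that $(\psi-\chi)(\zeta)$ vanishes at $y$ for all $\zeta\in\mathcal Z$. By horizontality, all its iterated derivatives along the $\xi_f$ vanish at $y$. So $\psi=\chi$ on $\mathcal Z$ near $y$.

Let $u\in\cO(Y)\otimes\fA$ lie in the isotropy algebra of the $k$ tautological points, and put $u_i=u(y_i)$. Then $u^2\wedge u\in\mathcal Z$. The third derivatives of $u^2$ and of $u$ are proportional at $y_i$, so $M_i(u^2,u)=0$. We obtain an identity of rational functions
\begin{align*}
\psi(u^2\wedge u)={}&\frac16\sum_im_iu_i^3+\sum_{1\le i<j}a_{ij}(u_i^2u_j-u_j^2u_i)\\
&+\sum_ja_{0j}\Bigl(u_j\int u^2-u_j^2\int u\Bigr).
\end{align*}
The value of $u$ at a point of $Y^\circ$ is an arbitrary element of $\fB_y$, and the functions $u_1,\dots,u_k,\int u,\int u^2$ are algebraically independent on $\fB_y$. Symmetry thus shows that $a_{ij}=0$ for $i\ge1$, that the $a_{0j}$ are equal, and that the $m_i$ are equal. Then $\sum m_i=0$ gives $m_i=0$, and $\psi(1\wedge u)=0$ gives $a_{0j}=0$.

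So $\gamma$ is closed. On closed forms, $\int_\gamma$ agrees with a functional $\beta\mapsto\int\beta(\partial_\lambda)$, whence $\pi_\gamma$ is cohomologous to a combination of the $C_a$. After subtracting this combination and $\sum b_iM_i$, we may assume that $\psi$ vanishes on $\mathcal Z$.

\emph{Step 2: reduction to differential forms.} Let $O=\cO(V)$ with $V\subseteq Y^\circ$ affine. Let $\fB$ be the isotropy algebra of the tautological points, and write $\fB=O\oplus\mathfrak K$ with $\mathfrak K\subseteq O\otimes\fP$. Let $\mathcal F(V)$ be the exterior algebra over $O$ on the $\varepsilon_i,\eta^i_a$ with $i\ge1$. By Lemma \ref{commutators} it consists of the cochains which vanish when an argument lies in $\fB'$. It is a subcomplex: $O$ and the $\eta^i_a$ generate the de Rham complex of $V$, and $d\varepsilon_i=\eta^i_1\wedge\eta^i_2$.

For a $1$-cochain $\phi$ and $F,F'\in\mathfrak K$ we have $d\phi(F,F')=-\phi(\{F,F'\})$. Since $\{\mathfrak K,\fB'\}=\fB'$, it follows that
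\begin{equation}
\label{descent}
d\phi\in\mathcal F^2(V)\quad\Longrightarrow\quad\phi\in\mathcal F^1(V).
\end{equation}
The cocycle $\psi_V$ vanishes on $\mathcal Z$. After clearing denominators, this shows that its restriction to $\Lambda^2_O\mathfrak K$ factors through the bracket. The image $\fB'$ of the bracket is a direct summand of $O\otimes\fP$. So, after subtracting a coboundary, $\psi_V$ vanishes on $\mathfrak K\times\mathfrak K$. Then for $f\in\fP$,
$$0=(f\cdot\psi_V)(F,F')=-\psi_V(f,\{F,F'\}),$$
whence $\psi_V\in\mathcal F^2(V)$. By (\ref{descent}), the other \v Cech components of our class also lie in $\mathcal F$. Likewise, every class in $\mathbb H^1$ comes from the hypercohomology of $\mathcal F$ on $Y^\circ$.

The complex $\mathcal F$ is defined on all of $Y$, and it is filtered by de Rham complexes placed in nonnegative degrees. The diagonals have real codimension four. By Grothendieck's comparison theorem \cite{grothendieck}, the hypercohomology of $\mathcal F$ on $Y^\circ$ therefore agrees with the cohomology of $\mathcal F(Y)$ in degrees at most $2$. Finally $\mathcal F(Y)=\mathcal F(X)^{\otimes k}$, and in these degrees the cohomology of $\mathcal F(X)$ has the basis $1$, $\eta_a$, $\varepsilon\wedge\eta_a$. The K\"unneth formula completes the proof.
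\end{proof}

\begin{corollary}
\label{upper}
The space $HH^1(U)$ is spanned by the degree derivations $\partial_1,\partial_2$. The space $HH^2(U)$ is spanned by $C_1,C_2,B_1,B_2,M,T,D$.
\end{corollary}

\begin{proof}
Since $H^0(Y^\circ,\cO)=\cO(Y)$, the space $H^1(\fP,\cO(Y))$ embeds in $\mathbb H^1$, and there is an exact sequence
$$H^1(Y^\circ,\cO)^{\fP}\to H^2(\fP,\cO(Y))\to\mathbb H^2.$$
The diagonals $y_i=y_j$ have complex codimension two and meet in codimension four. By the Mayer--Vietoris sequence for local cohomology,
$$H^1(Y^\circ,\cO)=\bigoplus_{i<j}\mathcal D\otimes\fA^{\otimes(k-2)}.$$
An element of one summand is a differential operator in one point which depends on $k-2$ further points. Suppose it is invariant. At a configuration of $k-1$ distinct points, its principal symbol is invariant under the isotropy algebra, which acts on the tangent plane through $\mathfrak{sl}_2$. So the operator has order zero, and by transitivity it is constant. Hence the kernel of $H^2(\fP,\cO(Y))\to\mathbb H^2$ is spanned by the pullbacks of $D$ under the projections to $X^2$.

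By Lemma \ref{configuration}, every class in $H^2(\fP,S^k\fP)$ is now a combination of explicit cocycles whose values depend on at most two points. The projection $\cO(Y)\to S^k\fP$ kills every function which is independent of one of the points. So nothing remains for $k\ge3$. For $k=2$ there remain $D$ and $\eta^1_1\wedge\eta^2_2-\eta^1_2\wedge\eta^2_1$, which is a multiple of $T$. Lemma \ref{configuration} with $k=1$ shows that $H^2(\fP,\C\oplus\fP)$ is spanned by the $C_a$, the $B_a$ and $M$. The same projection argument applies to $H^1$. Now use Lemma \ref{presentation}.
\end{proof}

\section{First-order deformations and obstructions}
\label{obstructions}

In the next lemma $\sigma,\tau,c_1,c_2,t$ denote complex numbers. Substituting their multiples by $\hbar$ for the parameters of $\mathcal E$ gives a first-order deformation. Let $\psi$ be its cocycle, computed with the lifts $L_\br$.

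\begin{lemma}
\label{tangent}
If $\psi+B_\lambda$ is a coboundary, then $\sigma,\tau,c_1,c_2,t$ and $\lambda$ vanish. Hence the seven classes in Corollary \ref{upper} form a basis. In this basis $\psi$ has no component along $B_1,B_2$.
\end{lemma}

\begin{proof}
For collinear $\br,\bs$, consider the constant term and the coefficient of $\bz^{\br+\bs}$ in the value of a cochain at $(\bz^\br,\bz^\bs)$. Both vanish on coboundaries. The second also vanishes on $\psi,C_a,M,T,D$, and equals $\lambda(\bs-\br)$ on $B_\lambda$ when $\br+\bs\ne\mathbf 0$. This gives $c=\lambda=0$ and the last assertion. So $\psi=d\phi$, and we may take $\phi$ of degree $\mathbf 0$.

Put $h_k=z_2^k$ and $e_j^\pm=z_1^{\pm1}z_2^j$. The $\fP$-component of $\phi$ has the form $\bz^\br\mapsto\phi_\br\bz^\br$. By (\ref{first-order}), $\phi_{\br+\bs}=\phi_\br+\phi_\bs$ for the pairs $(h_1,e_0^+)$, $(h_1,e_1^+)$, $(h_2,e_0^+)$ and $(e_1^+,e_0^-)$. These four equations imply the same one for $(e_2^+,e_0^-)$. Hence $\tau=0$.

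From now on we keep only the $S^2\fP$-components, and identify $f\cdot g$ with $f(z)g(w)+g(z)f(w)$. Write $x=z_2$, $y=w_2$, $\zeta=x/y$, $\partial_x=x\,\partial/\partial x$ and $\partial_y=y\,\partial/\partial y$. Enlarge the coefficients to the symmetric elements of $\C(x,y)[z_1^{\pm1},w_1^{\pm1}]$. On $\C(x,y)z_1^aw_1^b$, the element $h_k$ acts as multiplication by $-k(ax^k+by^k)$. So there is $\rho$ of degree $\mathbf 0$ such that $\phi'=\phi-d\rho$ satisfies $\phi'(h_1)\in\C(x,y)$.

Since $\psi(h_1,h_k)=0$, each $H_k:=\phi'(h_k)$ lies in $\C(x,y)$. It equals the coefficient of $z_1^0w_1^0$ in $\phi(h_k)\in\fP\otimes\fP$. Thus $H_k$ is a Laurent polynomial without the monomials $x^k,y^k$. Next we use
$$d\phi'(h_k,e_j^\pm)=\mp2tk\,h_k\cdot e_j^\pm.$$
If $ab\ne0$, the coefficients $G_j$ of $z_1^aw_1^b$ in $\phi'(e_j^\pm)$ satisfy $G_{j+k}=\pm(ax^k+by^k)G_j$. Comparing $k=1$ and $k=2$ shows that they vanish. Therefore
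$$\phi'(e_j^\pm)=z_1^{\pm1}x^jP_j^\pm(\zeta)+w_1^{\pm1}y^jP_j^\pm(\zeta^{-1})$$
with rational functions $P_j^\pm$. The coefficient of $z_1^{\pm1}$ gives
$$kx^k(P_{j+k}^\pm-P_j^\pm)=\partial_xH_k-2tk\,y^k.$$
By the case $k=1$, the difference $P^\pm_{j+1}-P^\pm_j$ is a Laurent polynomial $\sum N_m\zeta^m$ independent of $j$. The coefficients of $x^k$ and $y^k$ give $N_0=0$ and $kN_{-k}=-2t$ for all $k\ne0$. Hence $t=0$, $H_k=0$, and $P_j^\pm=P^\pm$ is independent of $j$.

Put $W=P^++P^-$. By (\ref{first-order}), the coefficient of $z_1^0w_1^0$ in $d\phi'(e_n^+,e_0^-)$ gives
$$\partial_x\bigl(x^nW(\zeta)\bigr)+\partial_y\bigl(y^nW(\zeta^{-1})\bigr)=\begin{cases}0,&n=0,1,\\-\sigma xy,&n=2.\end{cases}$$
The case $n=0$ yields $W(\zeta)=W(\zeta^{-1})$. The other two then yield
$$W=-\sigma\zeta/(\zeta-1)^2.$$
But $e_0^\pm\cdot\rho=\pm(z_1^{\pm1}-w_1^{\pm1})\partial_x\rho$ vanishes at $z_1=w_1=1$. So $2W$ is the value there of the Laurent polynomial $\phi(e_0^+)+\phi(e_0^-)$. This forces $\sigma=0$.
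\end{proof}

Two directions are thus missing from $\mathcal E$. We show that they are obstructed, by computing Gerstenhaber brackets.

\begin{lemma}
\label{brackets}
The five classes $[B_1,D]$, $[B_2,D]$, $[B_1,B_1]$, $[B_1,B_2]$, $[B_2,B_2]$ in $HH^3(U)$ are linearly independent.
\end{lemma}

\begin{proof}
Up to a fixed nonzero factor, $[B_\lambda,B_\lambda]$ is represented by the $\fP$-valued cocycle $\sum_{\rm cyc}B_\lambda(B_\lambda(f,g),h)$. Its value at $(\bz^\br,\bz^{-\br},\bz^{2\br})$ is $4\lambda(\br)^2\bz^{2\br}$. The value of a coboundary at this triple has no $\bz^{2\br}$-component. The functions $\lambda(\br)^2$ span all quadratic forms in $\lambda$, so the last three classes are independent. It remains to show that the $S^2\fP$-component of $[B_\lambda,D]$ is nonzero for $\lambda\ne0$.

Let $\fP_\hbar$ be the Lie algebra over $\C[\hbar]/(\hbar^2)$ with bracket $\{\,,\}+\hbar B_\lambda$. For a $\fP_\hbar$-module of the form $N\oplus\hbar N$, the cochain differential is $d+\hbar d'$. Let $\beta$ be the map induced by $d'$ on $H^*(\fP,N)$. The deformation $U(\fP_\hbar)$ has class $B_\lambda$, so the analogous map on its Hochschild complex is the bracket with $B_\lambda$. Antisymmetrization and projection to $S^2\fP_\hbar$ are chain maps. Hence, up to sign, the component in question is $\beta D$, computed in the module $\fP_\hbar\otimes\fP_\hbar$.

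The algebra $\fP_\hbar$ acts on $\fA\oplus\hbar\fA$ by the differential operators
$$\varrho(f)=\{f,\cdot\}+\hbar\bigl(f\partial_\lambda-(\partial_\lambda f)\bigr).$$
Indeed, $f\partial_\lambda g-g\partial_\lambda f$ is a cocycle on $\fA$, and $\hbar\varrho(1)=0$. Restriction and projection to $\fP$ give the adjoint action. So it suffices to compute $\beta D$ in $\fA\otimes\fA$, and then to project to $\fP\otimes\fP$.

The action extends to all terms of (\ref{cech}), whence $\beta D=\pm\operatorname{tr}(\beta\delta)$. As shown in Section \ref{basic}, this class is unchanged by the projection. Since
$$\varrho(f)+\varrho(f)^*=-3\hbar\,(\partial_\lambda f),$$
the class $\beta\delta\in H^1(\fP,\mathcal D)$ is represented by the symmetric cocycle $f\mapsto-3(\partial_\lambda f)\delta$. If it were trivial, some differential operator $P$ would satisfy $[\{f,\cdot\},P]=\partial_\lambda f$ for all $f$. Applying this to $1$ gives $\{f,P(1)\}=\partial_\lambda f$. For $f=\bz^\br$ the coefficient of $\bz^\br$ gives $\lambda(\br)=0$, a contradiction.

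Finally, (\ref{cech}) gives an exact sequence
$$H^2(\fP,\fA\otimes\fA)\to\mathbb H^2\to H^1(\fP,\mathcal D)\xrightarrow{\ \operatorname{tr}\ }H^3(\fP,\fA\otimes\fA).$$
By Lemma \ref{configuration}, the first map is surjective on symmetric classes. So $\operatorname{tr}$ is injective on symmetric classes, and $\beta D\ne0$.
\end{proof}

\section{Proof of the main result}
\label{proof-of-main}

First, every deformation is equivalent to a graded one. Suppose it is graded modulo $\fm^n$. Modulo $\fm^{n+1}$, the difference between its product and the degree $\mathbf 0$ component of that product is a Hochschild cocycle with no component of degree $\mathbf 0$. By Corollary \ref{upper} this cocycle is a coboundary, so an equivalence removes it.

Let $\mathfrak C$ be the differential graded Lie algebra of Hochschild cochains of degree $\mathbf 0$. The map $\bz^\br\mapsto-\bz^{-\br}$ extends to an anti-involution of $U$. It induces an involution $\vartheta$ of $\mathfrak C$, by conjugating a $q$-cochain and reversing its arguments, with the sign $(-1)^{(q-1)(q-2)/2}$. On $H^2(\fP,S^k\fP)$, it is $(-1)^{k+1}$ times the action of $\bz^\br\mapsto\bz^{-\br}$. Thus $C_a,M$ are even and $B_a,T,D$ are odd.

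We use Kuranishi's construction \cite{goldman,manetti}. Split $\mathfrak C$, compatibly with $\vartheta$, into the coboundaries, a space $\mathcal H$ representing the cohomology, and a complement of the cocycles. This gives $\vartheta$-equivariant formal maps
$$\mu(x)=x+\cdots\in\mathfrak C^2,\qquad \operatorname{ob}(x)=\tfrac12[x,x]+\cdots\in\mathcal H^3\qquad(x\in\mathcal H^2).$$
For $x\in\mathcal H^2\otimes\fm$, the product $ab+\mu(x)(a,b)$ is associative exactly when $\operatorname{ob}(x)=0$. Every graded deformation is brought to this form by a graded equivalence, constructed order by order.

Suppose the $T$-coordinate $t'$ of $x$ lies in $\fm^n$. Twisting by $-t'$ changes the product by a cocycle of class $-t'T$ modulo $\fm^{n+1}$. After returning to Kuranishi's form, the $T$-coordinate lies in $\fm^{n+1}$. Passing to the limit, we find that some twist of any graded deformation is equivalent to $\mu(x)$ with
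\begin{equation}
\label{slice}
x=a_1C_1+a_2C_2+vM+sD+\lambda_1B_1+\lambda_2B_2.
\end{equation}
Let $S=\C[[a_1,a_2,v,s,\lambda_1,\lambda_2]]$, and let $J\subseteq S$ be generated by the coordinates of $\operatorname{ob}(x)$. This ideal is $\vartheta$-stable.

Applied to $\mathcal E_0$, the procedure gives a homomorphism $x_0:S\to\mathcal R_0$ which kills $J$. By Lemma \ref{tangent}, it sends $a_1,a_2,v,s$ to a coordinate system and $\lambda_1,\lambda_2$ into $\fm^2$. Hence $x_0$ is surjective, and its kernel is
$$I=(\lambda_1-\Lambda_1,\ \lambda_2-\Lambda_2),$$
where the series $\Lambda_i(a,v,s)$ have order at least two.

\begin{lemma}
\label{square}
We have $I^2\subseteq J\subseteq I$.
\end{lemma}

\begin{proof}
Consider the five monomials
\begin{equation}
\label{monomials}
s\lambda_1,\quad s\lambda_2,\quad\lambda_1^2,\quad\lambda_1\lambda_2,\quad\lambda_2^2.
\end{equation}
By Lemma \ref{brackets}, their coefficients in $\operatorname{ob}(x)$ are independent even vectors. So there are even series $F_1,\dots,F_5\in J$ such that $F_i$ contains the $i$th monomial with coefficient one, and none of the other four. Since $F_i\in I$, its quadratic part lies in $(\lambda_1,\lambda_2)$. Being even, that part is exactly the $i$th monomial.

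We claim that $I$ is $\vartheta$-stable. Write $\vartheta I=(\lambda-\Lambda')$. The pair $F=(F_1,F_2)$ vanishes both at $\lambda=\Lambda$ and at $\lambda=\Lambda'$. Subtracting gives
$$(s\cdot1+Q)(\Lambda-\Lambda')=0,$$
where the entries of the $2\times2$ matrix $Q$ have order at least two. The determinant has leading term $s^2$, so $\Lambda=\Lambda'$.

Therefore $\lambda_i-\Lambda_i$ is odd, and we may use it as the coordinate $\lambda_i$. This does not change the quadratic parts. Now each $F_i$ is even and lies in $(\lambda_1,\lambda_2)$. The odd variables are $s,\lambda_1,\lambda_2$, so every monomial of $F_i$ is divisible by one of (\ref{monomials}). By Nakayama's lemma, the $F_i$ generate the same ideal as (\ref{monomials}). That ideal contains $I^2$.
\end{proof}

\begin{theorem}
\label{main}
Let $\mathcal U$ be a deformation of $U(\fP)$ over a reduced base $R$. Then there is a unique local homomorphism
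$$p:\C[[\sigma,\tau,c_1,c_2,t]]\to R$$
such that $\mathcal U$ is equivalent to the twisted elliptic Hall algebra $p_*\mathcal E$. Over an arbitrary base, the same holds modulo a suitable ideal of square zero.
\end{theorem}

\begin{proof}
We may assume that $\mathcal U$ is graded. Some twist of $\mathcal U$ has the form (\ref{slice}), for a homomorphism $x:S\to R$ which kills $J$. By Lemma \ref{square}, the ideal $x(I)R$ has square zero. It vanishes if $R$ is reduced, and in general we divide by it. Then $x$ factors through $x_0$. So a twist of $\mathcal U$ is induced from a twist of $\mathcal E_0$. Undoing the former twist gives $p$.

For uniqueness, suppose that $p_*\mathcal E$ and $p'_*\mathcal E$ are equivalent and that $p\equiv p'\pmod{\fm^n}$. Modulo $\fm^n$, the equivalence is an automorphism of $p_*\mathcal E$. By Corollary \ref{upper} and induction on the order, it is a product of exponentials of inner derivations and degree derivations, with coefficients in $\fm$. These all lift, so we may assume that the equivalence is the identity modulo $\fm^n$. Then the class in $HH^2(U)\otimes\fm^n/\fm^{n+1}$ determined by $p-p'$ is zero. Lemma \ref{tangent} gives $p\equiv p'\pmod{\fm^{n+1}}$. Hence $p=p'$.
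\end{proof}

The deformations $U(\fP_\hbar)$ of Section \ref{obstructions} show that the square-zero ideal is needed in general.

The class $D$ exists because the diagonal has codimension two, so it has no counterpart on higher-dimensional tori. Let $\langle\,,\rangle$ be the standard symplectic form on $\mathbb Z^{2n}$. Let $\fP_{2n}$ have the basis $\bz^\br$, $\br\ne\mathbf 0$, with $\{\bz^\br,\bz^\bs\}=\langle\br,\bs\rangle\bz^{\br+\bs}$.

\begin{theorem}
\label{higher}
Let $n\ge2$. Every deformation of $U(\fP_{2n})$ over a base $R$ is equivalent to the twist, by a bicharacter $e^{t(\br,\bs)}$, of the complete algebra with generators $L_\br$ and relations $L_{\mathbf 0}=0$,
$$[L_\br,L_\bs]=\frac{\sinh\bigl(h\,\varpi(\br,\bs)\bigr)}{h}\,L_{\br+\bs}+\delta_{\br+\bs,\mathbf 0}\,c(\bs).$$
Here the parameter $h^2$ lies in $\fm$, and the linear form $c$ and the skew forms $t$ and $\varpi-\langle\,,\rangle$ take values in $\fm$.
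\end{theorem}

\begin{proof}
We list the changes in Sections \ref{basic} and \ref{isotropy}. Replace $\det$ by $\langle\,,\rangle$ and $\mathfrak{sl}_2$ by $\mathfrak{sp}_{2n}$. Lemma \ref{presentation} holds with larger constants and with hyperplanes in place of lines. Lemma \ref{commutators} holds with $(2n-1)$-forms in place of $1$-forms, and with $2n$ first derivatives at each point.

In Lemma \ref{scalar}, only the analysis of $\ell$ changes. Let $\iota$ be contraction with the Poisson bivector. The left side of (\ref{theta}) is now
$$d\iota\beta-\tfrac23\iota d\beta,\qquad\beta=\sum_{\rm cyc}h\,df\wedge dg.$$
The triple $(u,uz_a,uz_b)$ gives $\beta=u^3dz_a\wedge dz_b$. So $\ell$ kills the displayed expression for every $\beta\in\fn^{3N}\Omega^2$. For $\beta=F\omega$ it equals $\frac{n+2}3dF$. Hence, for large $N$, $\ell$ kills $d\fn^N$ and $(\iota d-d\iota)(\fn^N\Omega^2)$. The $\mu_i$ are removed as before.

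The symplectic star operator turns $\iota d-d\iota$ into $\pm d$ \cite{brylinski}. So $\ell$ becomes a functional on $\Omega^{2n-1}$ such that $\ell d$ depends only on finite jets at $y$. Since $2n-2>0$, the formal Poincar\'e lemma allows us to change $\ell$ by a functional of finite jets so that $\ell d=0$. On closed forms, $\ell$ is then a combination of constant terms. Thus Lemma \ref{scalar} holds with the $C_\lambda$ in place of the $\pi_\gamma$.

The proof of Lemma \ref{configuration} now applies with no terms $m_i$. Multiplication by $\omega$ is injective on constant $1$-forms, so $H^2(\mathcal F(X))$ is spanned by the $\eta_a\wedge\eta_b$. The diagonals have codimension at least four, so $H^1(Y^\circ,\cO)=0$. As in Corollary \ref{upper}, $HH^2$ is spanned by the $C_\lambda$, by $M$, and by the cocycles $b(\br,\bs)\bz^{\br+\bs}$ and $b(\br,\bs)\,\bz^\br\cdot\bz^\bs$ with $b$ a skew form.

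These are the first-order terms of the stated family. That family is defined over a power series ring, and it is flat by the Poincar\'e--Birkhoff--Witt theorem. If a deformation agrees with a member of the family modulo $\fm^j$, the two differ by a cocycle modulo $\fm^{j+1}$. Changing the parameters and applying an equivalence removes this cocycle. The theorem follows by induction on $j$.
\end{proof}

\end{document}
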